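\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rew}{rew}
\DeclareMathOperator{\bonus}{bonus}
\allowdisplaybreaks

\title{Bipartite Matching with Demand Queries:\\
Tight Bounds for All Rounds and Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

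\begin{document}
\maketitle

\begin{abstract}
We determine the best approximation factor for bipartite matching that a
randomised algorithm can achieve with $k$ rounds of $q$ demand queries.
The bounds match up to absolute constant factors for all $n$, $k$ and $q$.
The previous bounds [Mehra, Mukhopadhyay and Shah 2026] differ by a
polynomial factor already for two rounds.

\smallskip\noindent\textbf{The full tradeoff.}
The optimal factor is $\Theta(n/V)$, where $V$ is the value of an explicit
minimax problem in $O(\log n)$ variables. It is attained by a greedy
algorithm in which each right vertex follows its own random schedule of
sampling weights.

\smallskip\noindent\textbf{Constant approximation.}
For every $k\le\log n$, the number of queries per round needed for a
constant approximation is $\Theta(n^{1+1/k}/\min\{k^2,\log n\})$. With
$\Theta(n)$ queries per round, the number of rounds needed is
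$(1+o(1))\log n/\log\log n$.

\smallskip\noindent\textbf{Explicit bounds.}
A scalar recurrence evaluates $V$ up to a factor $O(1+(\log n)/k)$ in
general, and up to a constant factor for each fixed $k$. This covers both
sublinear and superlinear query budgets.
\end{abstract}

\section{Introduction}

Allocating items to unit-demand agents is a bipartite matching problem in
which the allocator must learn the graph by asking questions. Questions can
be put to many agents at once, so two resources matter: how many questions
are asked, and in how many rounds.

\smallskip\noindent\textbf{The Demand Query Model.}
The input is a bipartite graph $G=(L\sqcup R,E)$ with $|L|=|R|=n$. A demand
query names a vertex $u\in L$ and an ordering of $R$. Its answer is the
earliest neighbour of $u$ in that ordering, if there is one~\cite{Nis21}.
An algorithm has $k$ rounds. In each round it submits at most $q$ queries
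and then receives all their answers.

\smallskip\noindent\textbf{Approximate Bipartite Matching.}
Write $\mu(G)$ for the maximum matching size. An algorithm has
expected-size approximation factor $\alpha$ if its output $M$ satisfies
$\E|M|\ge\mu(G)/\alpha$ for every $G$. An output that is not a matching of
$G$ counts as empty. Let $\alpha^\star(n,k,q)$ be the best such factor.

Dobzinski, Nisan and Oren~\cite{DNO19} obtained factor $O(n^{1/(k+1)})$
with $q=n$ by greedily matching random neighbours. The closest work to ours
is that of Mehra, Mukhopadhyay and Shah~\cite{MMS26}. For $k\le\log n$ and
$q=n^{1+\delta}$ with $-1\le\delta\le1/k$, they proved
\begin{equation}\label{eq:previous}
 \Omega\!\left(\frac{n^{(1-k\delta)/(2k)}}{k}\right)
 \le\alpha^\star(n,k,q)\le
 O\!\left(1+\frac{n^{(1-k\delta)/(k+1)}}{k}\right).
\end{equation}
For fixed $k\ge2$ and $\delta<1/k$ the exponents differ. For constant
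approximation, \eqref{eq:previous} leaves a factor $k$ in the query budget
and a factor two in the number of rounds. We close all of these gaps.

\subsection{Our results}

Throughout, logarithms are binary and
\[
 Q:=kq,\qquad \bar n:=\min\{n,Q\},\qquad
 H:=\lfloor\log\min\{n,q\}\rfloor .
\]

\paragraph{The full tradeoff.}
The answer is governed by the following one-dimensional problem.

\begin{definition}\label{def:V}
A \emph{path} is an integer sequence $0=x_0\le x_1\le\dots\le x_k\le H$,
with steps $\Delta_r:=x_r-x_{r-1}$. A \emph{profile} is a nonnegative
vector $\pi=(\pi_0,\dots,\pi_H)$. Put
$\bonus(x):=\min\{n,\ q\cdot|\{r\ge1:x_r=H\}|\}$ and
\[
 \rew_\pi(x):=\bonus(x)+\sum_{t\le x_k}\pi_t,\qquad
 \cost_\pi(x):=\sum_{r=1}^k\pi_{x_{r-1}}(2^{\Delta_r}-1).
\]
Finally, let
\[
 V=V(n,k,q):=\inf_\pi\ \max_x\ \frac{\rew_\pi(x)}{1+\cost_\pi(x)/Q}.
\]
\end{definition}

For a given $m$, the condition that every ratio is at most $m$ is a system
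of linear inequalities in the $H+1$ entries of $\pi$.

\begin{theorem}[All rounds and budgets]\label{thm:main}
For all integers $n\ge2$ and $k,q\ge1$,
\[
 \alpha^\star(n,k,q)=\Theta\!\left(\frac{n}{V(n,k,q)}\right),
\]
with absolute implicit constants. The lower bound also applies to
algorithms that achieve their approximation with probability $2/3$. For
$q\ge n$, the upper bound also holds with probability $2/3$.
\end{theorem}

\paragraph{Constant approximation.}
Since Theorem~\ref{thm:main} loses no factor depending on $k$, it
determines the budget for constant approximation.

\begin{theorem}[Constant approximation]\label{thm:constant}
Let $1\le k\le\log n$ and
\[
 q_0:=\frac{n^{1+1/k}}{\min\{k^2,\log n\}}.
\]
If $q\ge q_0$, then $\alpha^\star(n,k,q)=O(1)$. Conversely, if
$\alpha^\star(n,k,q)\le\alpha$, then $q=\Omega(q_0/\alpha^3)$. In
particular, for $q=\Theta(n)$ and any sufficiently large fixed $\alpha$,
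the optimal number of rounds is $\log n/(\log\log n\pm O(1))$.
\end{theorem}

The budget given by~\eqref{eq:previous} lies between $n^{1+1/k}/k^2$ and
$n^{1+1/k}/k$. Thus the lower end is correct for $k\le\sqrt{\log n}$, and
neither end is correct for $\sqrt{\log n}\ll k\ll\log n$.

\paragraph{Explicit bounds.}
In Lemma~\ref{lem:curve} we construct an increasing piecewise-linear
function $X_k$ on $[0,1]$ with $X_k(0)=k$ and the following property. Let
$h$ be zero on $[0,k]$ and the inverse of $X_k$ on $[k,X_k(1)]$. Then, for
every $b\in[0,1]$, the sequence
\begin{equation}\label{eq:recurrence}
 \xi_0=0,\qquad \xi_r=\xi_{r-1}+1+b-h(\xi_{r-1})
\end{equation}
ends at $\xi_k=X_k(b)$. Write $\Phi_k(w,b):=wX_k(b/w)$ and $S:=Q/\bar n$.
If $S^k\ge\bar n$, put $a:=0$. Otherwise let $a>0$ be the solution of
\begin{equation}\label{eq:a}
 \Phi_k(a+\log S,\,a)=\log\bar n .
\end{equation}

\begin{theorem}[Explicit tradeoff]\label{thm:explicit}
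Let $\alpha_0:=2^an/\bar n$ and $\ell:=1+(\log\bar n)/k$. For all $n,k,q$,
\[
 \Omega\!\left(\frac{\alpha_0}{\min\{\ell,(k+1)^k\}}\right)
 \le\alpha^\star(n,k,q)\le O\bigl(\alpha_0\min\{\ell,k\}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:fixed}
Fix $k$ and let $q=\Theta(n^{1+\delta})$. Then
$\alpha^\star=\Theta_k(n^\beta)$, where
\[
 \beta=-\delta+\frac{1+\delta}{X_k(1)}\quad(-1\le\delta\le0),
 \qquad
 \Phi_k(\beta+\delta,\beta)=1\quad(0\le\delta\le1/k).
\]
\end{corollary}

For $q=n$ and $k=2,3,4$ the optimal factors are $\Theta(n^{1/4})$,
$\Theta(n^{3/17})$ and $\Theta(n^{13/97})$. For $k\ge3$ we have
$(3k+1)/2\le X_k(1)<2k$, so at $\delta=0$ the true exponent lies strictly
between the two in~\eqref{eq:previous}. We do not have a closed form for
$V$ that is accurate to a constant in every range. In particular,
$n/\alpha_0$ is not one (Remark~\ref{rem:gap}).

\begin{table}[ht]
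\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Setting} & \textbf{Previous bounds}~\cite{MMS26} & \textbf{This work}\\
\midrule
Any $k,q$ & The bounds in~\eqref{eq:previous} & $\Theta(n/V)$\\
Fixed $k$, $q=n$ & $\Omega(n^{1/(2k)})$ and $O(n^{1/(k+1)})$
 & $\Theta(n^{1/X_k(1)})$\\
Budget for $\alpha=O(1)$ & $\Omega(n^{1+1/k}/k^2)$ and $O(n^{1+1/k}/k)$
 & $\Theta(n^{1+1/k}/\min\{k^2,\log n\})$\\
Rounds for $\alpha=O(1)$, $q=n$
 & $\frac12-o(1)$ to $1+o(1)$ times $\frac{\log n}{\log\log n}$
 & $(1+o(1))\frac{\log n}{\log\log n}$\\
\bottomrule
\end{tabularx}
\caption{Randomised demand-query bounds.}
\end{table}

\subsection{Related Work}

Multi-round lower bounds were first proved in the stronger
shared-blackboard model. Alon, Nisan, Raz and Weinstein~\cite{ANRW15}
obtained an approximation lower bound of $\Omega(n^{1/5^{k+1}})$.
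Braverman and Oshman~\cite{BO17} used multiparty set disjointness to show
that $\Omega(\log n/\log\log n)$ rounds are needed for a near-optimal
matching at polylogarithmic bandwidth. Deterministic demand-query
algorithms are much weaker than randomised ones~\cite{Nis21,MMS26}, and we
do not consider them.

We build on several existing ideas. Right vertices with independent hidden
densities, and their independence given a transcript, come
from~\cite{MMS26}. A one-layer version of that construction appears
in~\cite{DNO19}, and reducing to a single coordinate is also central
to~\cite{BO17}. Our algorithm is a weighted version of the greedy algorithm
of~\cite{DNO19}, with the grouping used in~\cite{MMS26} for $q<n$. Giving
each item a random priority for the whole execution goes back to
Ranking~\cite{KVV90}. Randomly shifted geometric sequences and their
analysis by linear programming duality are standard in online
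bidding~\cite{CKNY08}.

\subsection{Organisation}

Section~\ref{sec:overview} outlines the proofs and
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:lb}
and~\ref{sec:ub} prove the two halves of Theorem~\ref{thm:main}.
Section~\ref{sec:eval} evaluates $V$.

\section{Technical overview}\label{sec:overview}

\subsection{Randomised lower bound}

Think of $\pi_t$ as the number of right vertices that are adjacent to about
a $2^{-t}$ fraction of $L$. The other right vertices have constant expected
degree and carry a large matching. Follow one right vertex until an edge at
it is found. If about $2^{x_r}$ of its pairs have been inspected after
round $r$, its history is a path $x$.

A query returns at most one edge. Inspecting a pair therefore uses, in
expectation, a fraction of a query equal to the probability that the pair
is an edge. Because the queries of a round are simultaneous, this
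probability is evaluated at the \emph{start} of the round. The resulting
charge is about $\cost_\pi(x)/n$, while the chance of finding an edge is
about $\rew_\pi(x)/n$. Comparing the two over the whole path avoids
per-round thresholds, and so loses no factor of $k$.

\subsection{Randomised upper bound}

If no profile is hard, duality gives one distribution on paths whose cost
is paid for by its reward against every profile. Each right vertex draws a
path and uses $2^{x_r}$ as its sampling weight in round $r$. A left vertex
whose unmatched neighbours have large total weight samples each of them at
a low rate. We charge such slowdowns to the cost of the paths, and hence to
matched right vertices. If instead a left vertex never slows down much, its
partner in a maximum matching is matched with probability $\Omega(V/n)$.

There are two difficulties. First, the rates vary between rounds, so the
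distribution must tolerate changes by a factor $2^{O(k)}$. A smoothing
argument for dual solutions shows that this costs only a constant factor.
Second, the rates depend on the random weights. We therefore replace the
weight of each unmatched vertex by an integral over the weights it might
have had. Half of the vertices receive weight zero, which keeps the
normalising constant in Bayes' rule above $1/2$. The integrals can then be
bounded separately for each completed execution.

\section{Preliminaries}\label{sec:prelims}

We write $N(u)$ for the neighbourhood of $u$, $z^+:=\max\{z,0\}$, and
$\log^+z:=(\log z)^+$. For a vector $\pi$, the sum of the entries with
index in an interval $I=[s,t]$ is $\pi(I)$ or $\pi[s,t]$. We use
$(1-1/x)^x\ge1/4$ for $x\ge2$. Implicit constants are absolute unless a
subscript says otherwise.

\begin{observation}\label{obs:V}
We have $1\le V\le\bar n$. The zero profile gives the upper bound. For the
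lower bound, the path with $x_1=H$ has reward at least $1+\pi_0$ and cost
at most $\pi_0Q$.
\end{observation}

\section{A Randomised \texorpdfstring{$k$}{k}-round Lower Bound}
\label{sec:lb}

\begin{theorem}\label{thm:lb}
There is a distribution on graphs with $\E\mu(G)=\Omega(n)$ on which every
deterministic algorithm with $k$ rounds of $q$ queries has $\E|M|=O(V)$.
\end{theorem}

Averaging over the random tape gives $\alpha^\star=\Omega(n/V)$. An
algorithm that achieves factor $\alpha$ with probability $2/3$ has
expected-size factor at most $3\alpha/2$, so it obeys the same bound.

\subsection{The Hard Distribution}

\begin{lemma}\label{lem:normal}
There is a profile $\pi$ with $\pi[0,H]\le\bar n$ such that
$\rew_\pi(x)\le4V(1+\cost_\pi(x)/Q)$ for every path $x$.
\end{lemma}
\begin{proof}
Take a profile for which all ratios are at most $2V$. If its mass exceeds
$\bar n$, scale it down to mass $\bar n$. The inequality
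$\pi[0,x_k]\le2V(1+\cost_\pi(x)/Q)$ survives this scaling, and afterwards
$\bonus(x)\le\bar n\one[x_k=H]\le\pi[0,x_k]$.
\end{proof}

Fix this profile and drop the subscript $\pi$. For $0\le t\le H$ put
\[
 \lambda_t:=\max_{t\le t'\le H}2^{-t'}\pi_{t'},\qquad
 \lambda_{H+1}:=0,\qquad
 \pi'_t:=2^t(\lambda_t-\lambda_{t+1})\in[0,\pi_t].
\]
Each $v\in R$ independently draws a density $p_v$. It takes
$p_v=2^{-t-1}$ with probability $\pi'_t/(2n)$. With the remaining
probability, which is at least $1/2$, it is \emph{sparse} and takes
$p_v=1/n$. Each pair $(u,v)$ is then an edge independently with probability
$p_v$.

A given pair is an isolated edge of the subgraph between $L$ and the sparse
vertices with probability at least
$\frac1{2n}(1-1/n)^{2n-2}=\Omega(1/n)$. Hence $\E\mu(G)=\Omega(n)$.

\subsection{Helper Lemmas}

Fix a deterministic algorithm. We may assume that its output pairs have
distinct endpoints. Reveal the graph one pair at a time: take the queries
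in turn, and scan the ordering of each until an edge is met. After round
$k$, reveal the output pairs as well.

At any moment, the history is the event that specified pairs have specified
values. This is a product event over the right vertices, so their densities
and incident pairs remain conditionally independent. Call $v$ \emph{fresh}
if no edge at $v$ has been revealed. If $v$ is fresh with $c$ revealed
pairs, any unrevealed pair at $v$ is an edge with conditional probability
\[
 f(c):=\frac{\E[p_v(1-p_v)^c]}{\E[(1-p_v)^c]}.
\]
For $c\le n$, the sparse case makes the denominator at least $1/8$.

Let $c_r(v)$ count the pairs at $v$ revealed during those rounds $i\le r$
at whose start $v$ was fresh. Thus $c_0(v)=0$ and
$c_r(v)-c_{r-1}(v)\le q$. Associate with $v$ the path
\[
 x_r(v):=\min\{H,\lfloor\log(1+c_r(v))\rfloor\}.
\]

\begin{lemma}\label{lem:lb-cost}
$\sum_{v\in R}\E\cost(x(v))\le33nQ$.
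\end{lemma}
\begin{proof}
Condition on the first $r-1$ rounds and consider one query of round $r$, at
a vertex $u$. Let $v$ be fresh with $(u,v)$ unrevealed at the start of the
round. Whether the scan reaches $v$ depends only on other right vertices.
So the query returns $v$ with probability
$f(c_{r-1}(v))\Pr[\text{the scan reaches }v]$. These probabilities sum to
at most one. Summing over all queries gives
\begin{equation}\label{eq:budget}
 \E\sum_{v\in R}\sum_{r=1}^k
 \bigl(c_r(v)-c_{r-1}(v)\bigr)f(c_{r-1}(v))\le Q .
\end{equation}

Consider a step of $x=x(v)$ with $\Delta_r\ge2$. Then
$1+c_{r-1}\le2^{x_{r-1}+1}$ and $c_r-c_{r-1}\ge2^{x_r-1}$. Keeping only the
densities with $t\ge x_{r-1}$ in the numerator of $f$, we get
\[
 f(c_{r-1})\ge\frac14\sum_{t\ge x_{r-1}}\frac{\pi'_t}{2n}2^{-t-1}
 =\frac{\lambda_{x_{r-1}}}{16n}
 \ge\frac{2^{-x_{r-1}}\pi_{x_{r-1}}}{16n}.
\]
The cost of this step is thus at most $32n$ times its term
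in~\eqref{eq:budget}. The steps with $\Delta_r=1$ start at distinct points,
so together they cost at most $\pi[0,H]\le Q$ for each $v$.
\end{proof}

\begin{lemma}\label{lem:lb-gain}
The probability that an edge at $v$ is ever revealed is at most
$\frac{128V}{n}\bigl(2+\E\cost(x(v))/Q\bigr)$.
\end{lemma}
\begin{proof}
Write $x=x(v)$ and $c:=\min\{n,c_k(v)+1\}$. At most $c$ pairs at $v$ are
revealed while it is fresh, including a possible output pair. Summing the
conditional probabilities of a first edge bounds the required probability
by $\E\sum_{i<c}f(i)$. For each value of $c$,
\[
 \sum_{i<c}f(i)\le\frac8n\,\Gamma,\qquad\text{where}\quad
 \Gamma:=c+\sum_t\pi'_t\min\{1,c2^{-t-1}\}.
\]
For $0\le d\le H-x_k$, let $x^{+d}$ be $x$ with its last step lengthened by
$d$. Then $\cost(x^{+d})\le2^d(\cost(x)+Q)$, so Lemma~\ref{lem:normal}
gives
\[
 \Gamma':=\max_d2^{-d}\rew(x^{+d})\le4V(2+\cost(x)/Q).
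\]
It remains to show $\Gamma\le4\Gamma'$.

Suppose $x_k=H$, and let $r\ge1$ be the first index with $x_r=H$. Then
$1+c_{r-1}\le2^H\le q$, and each round from $r$ onwards adds at most $q$.
Hence $c\le2\bonus(x)$ and $\Gamma\le2\rew(x)$.

Suppose $x_k<H$. Then $c\le2^{x_k+1}$, and so
\[
 \Gamma\le2\cdot2^{x_k}+\pi[0,x_k]+2^{x_k}\lambda_{x_k+1}.
\]
Taking $d=H-x_k$ shows $2^{x_k}\le\Gamma'$, since a path ending at $H$ has
bonus at least $2^H$. Taking $d=0$ shows $\pi[0,x_k]\le\Gamma'$. The last
term equals $2^{-d}\pi_{x_k+d}$ for some $d$, so it too is at most
$\Gamma'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

The edges of a valid output are revealed and have distinct right endpoints.
Sum Lemma~\ref{lem:lb-gain} over $v$ and apply Lemma~\ref{lem:lb-cost} to
obtain $\E|M|\le128\cdot35\,V$. \qed

\section{A Randomised \texorpdfstring{$k$}{k}-round Upper Bound}
\label{sec:ub}

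\begin{theorem}\label{thm:ub}
There is an algorithm with $k$ rounds of at most $q$ queries that always
outputs a matching $M$ of $G$ and satisfies $\E|M|=\Omega(\mu(G)V/n)$. For
$q\ge n$, it has $|M|=\Omega(\mu(G)V/n)$ with probability at least $2/3$.
\end{theorem}

Let $\kappa\ge2$ be an absolute integer constant, chosen in
Section~\ref{sec:ub-proof}, and put $K:=\kappa k$. Let $C_0$ be a constant
that is sufficiently large in terms of $\kappa$. Let $W=2^w$ be the least
power of two with $W\ge C_0Q/V$, and put $m:=Q/W$. By
Observation~\ref{obs:V},
\[
 W\ge C_0,\qquad V/(2C_0)\le m\le V/C_0\le\bar n .
\]

A \emph{schedule} is an integer sequence $0=y_0\le\dots\le y_k$ whose steps
$d_r:=y_r-y_{r-1}$ are at most $5w$. A step is \emph{long} if $d_r>w$. Put
$H^\star:=H+2K$ and
\[
 B(y):=\min\{n,\ q\cdot|\{r:y_r\ge H^\star\}|\}.
\]
The next lemma is proved in Section~\ref{sec:schedules}.

\begin{lemma}\label{lem:schedules}
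There is a distribution on schedules such that $\E B(y)\ge m/2$ and, for
every real $t$,
\begin{equation}\label{eq:window}
 \E\sum_{r:\ r=1\text{ or }d_r>w}2^{d_r}\,\one[\,|y_{r-1}-t|\le K\,]
 \le2KW\Pr[y_k\ge t+K].
\end{equation}
\end{lemma}

\subsection{The Algorithm}

Define a distribution $\cZ$ on weight vectors $z=(z_0,\dots,z_k)$. With
probability $1/2$, let $z=0$. Otherwise draw $y$ from
Lemma~\ref{lem:schedules}, draw an independent uniform $\theta\in[0,K]$,
and put $z_r:=2^{y_r-\theta}$. Let $p:=1/\lceil n/q\rceil$ and
$s:=\max\{1,\lfloor q/n\rfloor\}$, so that
\begin{equation}\label{eq:ps}
 ps\ge\frac q{2n},\qquad 1\le pn\le\min\{n,q\}.
\end{equation}

\paragraph{Greedy with random schedules.}
\begin{enumerate}
\item Partition $L$ into $\min\{n,q\}$ groups of size at most $1/p$. Draw
 $z(v)\sim\cZ$ independently for each $v\in R$. Start with
 $M=\varnothing$.
\item In round $r$, each group independently picks at most one of its
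 members, each with probability $p$. Make $s$ queries at each picked vertex
 $u$.
\item For each query, give every unmatched $v\in R$ an independent
 exponential clock of rate $z_r(v)$, and draw a dummy clock of rate one.
 Order $R$ by these clocks, with matched and zero-weight vertices last. The
 \emph{winner} is the earliest among the dummy and the unmatched neighbours
 of $u$. The answer to the query identifies it.
\item Process the answers of the round in a fixed order. A query at $u$ is
 \emph{effective} if $u$ is unmatched when it is processed. If its winner
 is a right vertex $v$ that is still unmatched, add $uv$ to $M$.
\item After round $k$, return $M$. If $M$ is empty, return instead any one
 edge that was seen, if there is one.
\end{enumerate}
Each round has at most $s\min\{n,q\}\le q$ queries, and the output is
always a matching.

\subsection{Helper Lemmas}

Fix $G$. Let $L_r$ and $R_r$ be the vertices unmatched after round $r$. For
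$A\subseteq R$ and a function $g(v,z)$, write
\[
 \int_Ag:=\sum_{v\in A}\int g(v,z)\,d\cZ(z).
\]
Here $z$ is a variable of integration, unrelated to the actual weights
$z(v)$. If $g$ depends on the execution, then $\int_Ag$ is a random
variable.

\paragraph{The weights of unmatched vertices.}
Let $\cF_r$ record the picks of the first $r$ rounds, together with the
winner and the winning time of each effective query in those rounds. It
determines $L_r$ and $R_r$. Let $D_{r,v}$ be the sum of the winning times
of the effective queries of round $r$ at neighbours of $v$. Put
\[
 \sigma_r(v,z):=\exp\Bigl(-\sum_{i=1}^rz_iD_{i,v}\Bigr).
\]

\begin{lemma}\label{lem:posterior}
For every $A\subseteq R$ and every nonnegative function $g$ determined by
$\cF_r$,
\begin{equation}\label{eq:posterior}
 \E\Bigl[\sum_{v\in A\cap R_r}g(v,z(v))\Bigm|\cF_r\Bigr]
 \le2\int_Ag\,\sigma_r .
\end{equation}
Moreover, $\E\int_R(1-\sigma_k)\le2\E|M|$.
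\end{lemma}
\begin{proof}
Given the weights and the earlier history, the outcome of an effective
query at $u$ in round $i$, with winning time $T$, has density
\[
 (\text{rate of the winner})\cdot e^{-T}
 \prod_{v\in N(u)\cap R_{i-1}}e^{-z_i(v)T}.
\]
So the likelihood of the history factorises over the right vertices. A
vertex $v\in R_r$ has won no effective query, and its factor is
$\sigma_r(v,z(v))$. The conditional law of $z(v)$ therefore has density
$\sigma_r(v,\cdot)/\bar\sigma_r(v)$ with respect to $\cZ$, where
$\bar\sigma_r(v):=\int_{\{v\}}\sigma_r$. The atom at $z=0$ gives
$\bar\sigma_r(v)\ge1/2$, which proves~\eqref{eq:posterior}.

A vertex of weight zero is never matched. Thus
$\frac12=\Pr[z(v)=0]=\frac12\E[\one[v\in R_k]/\bar\sigma_k(v)]$, and
\[
 \Pr[v\notin R_k]
 =\E\bigl[\one[v\in R_k](1/\bar\sigma_k(v)-1)\bigr]
 \ge\E\bigl[\one[v\in R_k](1-\bar\sigma_k(v))\bigr].
\]
Hence $\E[1-\bar\sigma_k(v)]\le2\Pr[v\notin R_k]$. Sum over $v$.
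\end{proof}

\paragraph{Sampling rates.}
For the analysis, draw the clocks of $s$ queries at \emph{every} $u$ in
every round, whether or not $u$ is picked. Let $T_{r,u}$ be the sum of
their $s$ winning times. Define
\[
 \tau_{0,u}:=\frac1{pn}\le1,\qquad
 \tau_{r,u}:=\min\{\tau_{r-1,u},T_{r,u}\}.
\]
Let $U_r:=L_r$ if $p=1$, and $U_r:=L_{r-1}$ if $p<1$. In both cases
$L_k\subseteq U_r$. For $r\ge1$ put
\[
 \Lambda_r(v,z):=\frac p2\sum_{u\in N(v)\cap U_r}\min\{s,z_r\tau_{r,u}\},
 \qquad \hs_r:=\sigma_{r-1}e^{-\Lambda_r},
\]
and let $\hs_0:=1$ and $\Lambda:=\sum_{r=1}^k\Lambda_r$. Let $\cH_r$ record
all weights, all randomness before round $r$, and the clocks of round $r$.
It omits the picks of round $r$, which are deterministic when $p=1$. Thus
it determines $\tau_{r,u}$, $\Lambda_r$ and $\hs_r$.

\begin{lemma}\label{lem:rates}
For all $v,z$ and $r\ge1$, we have $\E[\sigma_r\mid\cH_r]\le\hs_r$.
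Furthermore,
\begin{equation}\label{eq:gains}
 \E\int_R(1-e^{-\Lambda})\le4\E|M|,\qquad
 \E\int_R\sum_{r=1}^k\Lambda_r\hs_r\le2\E|M| .
\end{equation}
\end{lemma}
\begin{proof}
If $p=1$, all queries of round $r$ at vertices of $L_r$ are effective, so
$z_rD_{r,v}\ge\Lambda_r$. If $p<1$, then $s=1$, and the query at any picked
vertex of $L_{r-1}$ is effective. Since the groups pick independently,
\[
 \E[e^{-z_rD_{r,v}}\mid\cH_r]
 =\prod_{\text{groups }J}\Bigl(1-p\!\!\sum_{u\in J\cap N(v)\cap L_{r-1}}
 \!\!(1-e^{-z_rT_{r,u}})\Bigr)\le e^{-\Lambda_r},
\]
where we used $1-e^{-t}\ge\frac12\min\{1,t\}$. This proves the first claim.

Iterating it gives $\E[\sigma_ke^\Lambda]\le1$. Since
$1-e^{-\Lambda}\le(1-\sigma_k)+\sigma_k(e^\Lambda-1)$, we get
$\E[1-e^{-\Lambda}]\le2\E[1-\sigma_k]$. Also $te^{-t}\le1-e^{-t}$, so
\[
 \E[\Lambda_r\hs_r]\le\E[\sigma_{r-1}-\hs_r]\le\E[\sigma_{r-1}-\sigma_r],
\]
and these terms sum to $\E[1-\sigma_k]$. Now apply
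Lemma~\ref{lem:posterior}.
\end{proof}

\paragraph{The slowdown in one round.}
We bound a drop in the rate of $u$ using the quantities
\[
 P_{r,u}:=\int_{N(u)}\one[z_{r-1}\tau_{r-1,u}>s]\,\sigma_{r-1},
 \qquad
 Y_{r,u}:=\int_{N(u)}\one[z_{r-1}\tau_{r-1,u}\le s]\,z_r\,\hs_{r-1}.
\]
Note that $P_{1,u}=0$, because $z_0\le1$.

\begin{lemma}\label{lem:lag}
There are random variables $\Xi_{r,u}\ge0$ with $\E\,\Xi_{r,u}\le C_1$ such
that, simultaneously for all $0<\psi\le\tau_{r-1,u}$,
\[
 \log^+\frac{\psi}{T_{r,u}}
 \le\Xi_{r,u}+5w^2P_{r,u}+\frac{2\psi Y_{r,u}}s .
\]
The constant $C_1$ does not depend on $\kappa$ or $C_0$.
\end{lemma}
\begin{proof}
Fix $u$ and omit it from the subscripts. Let
$Z_r:=1+\sum_{v\in N(u)\cap R_{r-1}}z_r(v)$ and $E_r:=Z_rT_r/s$, with
$E_0:=1$. For $r\ge1$, the variable $E_r$ is distributed as the mean of $s$
independent unit exponentials. So $\E E_r=1$, and
$\E E_r^{-1/2}\le2$ by convexity. Hence $\E|\log E_r|=O(1)$. Also
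\begin{equation}\label{eq:lag-split}
 \log^+(\psi/T_r)\le\log^+(1/E_r)+\log^+(\psi Z_r/s).
\end{equation}

Let $\vartheta$ be the least $t\ge1$ with
$\int_{N(u)}\one[z_{r-1}>t]\sigma_{r-1}\le1/w$. It is determined by
$\cF_{r-1}$. Let $\cB$ be the event that $z_{r-1}(v)>\vartheta$ for some
$v\in N(u)\cap R_{r-1}$. With the convention $0/0=0$, define
\[
 \zeta:=\frac{\sum_{v\in N(u)\cap R_{r-1}}
   \one[z_{r-1}(v)\le\vartheta]\,z_r(v)}
  {\int_{N(u)}\one[z_{r-1}\le\vartheta]\,z_r\sigma_{r-1}},
 \qquad
 \zeta':=\frac{\int_{N(u)}\one[z_{r-1}\tau_{r-1}\le s]\,z_r\sigma_{r-1}}
  {Y_r}.
\]
By~\eqref{eq:posterior}, $\Pr[\cB]\le2/w$ and $\E\zeta\le2$. For $r\ge2$,
conditioning on $\cH_{r-1}$ and using Lemma~\ref{lem:rates} gives
$\E\zeta'\le1$. For $r=1$ we have $\zeta'\le1$ directly. Therefore
\[
 \Xi_r:=\log^+(1/E_r)+\log^+E_{r-1}+5w\one_\cB+\zeta+\zeta'
\]
has bounded expectation.

Suppose that $\cB$ occurs or that $P_r>1/w$. Then $r\ge2$. Weights grow by
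a factor of at most $W^5$ per round, so
$\psi Z_r/s\le W^5T_{r-1}Z_{r-1}/s=W^5E_{r-1}$. In this case
$5w\le5w\one_\cB+5w^2P_r$, and the claim follows
from~\eqref{eq:lag-split}.

Otherwise, $P_r\le1/w$ and $s/\tau_{r-1}\ge1$ imply
$\vartheta\le s/\tau_{r-1}$. The denominator of $\zeta$ is then at most the
numerator of $\zeta'$. As $\cB$ fails, $Z_r\le1+\zeta\zeta'Y_r$. Since
$\psi\le1$,
\[
 \log^+(\psi Z_r/s)\le\log(1+\zeta\zeta'\psi Y_r/s)
 \le\zeta+\zeta'+2\psi Y_r/s. \qedhere
\]
\end{proof}

\paragraph{Charging slowdowns to the matching.}
We charge only the last factor $2^K$ by which the rate of a vertex drops.
To this end, put
\[
 \psi_{r,u}:=\min\{\tau_{r,u},\,2^K\tau_{k,u}\}.
\]
These numbers depend on the whole execution. This is harmless, because they
are used only in inequalities that hold for every execution.

\begin{lemma}\label{lem:charge}
We have
\[
 \E\sum_{u\in L_k}\sum_{r=1}^kP_{r,u}\le\frac{4\E|M|}{ps},
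 \qquad
 \E\sum_{u\in L_k}\sum_{r=1}^k\psi_{r-1,u}Y_{r,u}\le\frac{44W\E|M|}p .
\]
\end{lemma}
\begin{proof}
For $r\ge2$, the definition of $\Lambda_{r-1}$ gives
$ps\sum_{u\in L_k}P_{r,u}\le2\int_R\Lambda_{r-1}\sigma_{r-1}$. Condition
the right side on $\cH_{r-1}$ and use Lemma~\ref{lem:rates} to get the
first bound.

For the second, write
\[
 p\sum_{u\in L_k}\psi_{r-1,u}Y_{r,u}=\int_R2^{d_r}g_r\hs_{r-1},
 \qquad
 g_r(v,z):=p\!\!\sum_{u\in N(v)\cap L_k}\!\!
 z_{r-1}\psi_{r-1,u}\one[z_{r-1}\tau_{r-1,u}\le s].
\]
Here $2^{d_r}=z_r/z_{r-1}$, and $z=0$ contributes nothing. If $r\ge2$ and
$d_r\le w$, the integrand is at most $2W\Lambda_{r-1}\hs_{r-1}$.
By~\eqref{eq:gains}, such steps contribute at most $4W\E|M|$ in
expectation.

It remains to treat first steps and long steps. Fix an execution and a
vertex $v$. For real $t$ and $0\le r\le k$, define
\[
 F_r(t):=1-\exp\Bigl(-\frac p2\sum_{u\in N(v)\cap L_k}
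 \min\{s,2^t\psi_{r,u}\}\Bigr),\qquad F:=F_k .
\]
These functions are nondecreasing, continuous and piecewise smooth, and
they tend to zero at $-\infty$. Since
$\psi_{k,u}\le\psi_{r,u}\le2^K\psi_{k,u}$,
\begin{equation}\label{eq:sandwich}
 F(t)\le F_r(t)\le F(t+K).
\end{equation}
Let $t=\log z_{r-1}=y_{r-1}-\theta$. Where the derivative exists,
$\psi_{r-1,u}\le\tau_{r-1,u}$ gives
\[
 F'_{r-1}(t)\ge\tfrac{\ln2}2\,g_r\,(1-F_{r-1}(t)).
\]
For $r\ge2$ we have $1-F_{r-1}(t)\ge e^{-\Lambda_{r-1}}\ge\hs_{r-1}$. For
$r=1$ we have $t\le0$ and $\psi_{0,u}\le1/(pn)$, so
$1-F_0(t)\ge e^{-1/2}$. In both cases
$g_r\hs_{r-1}\le5F'_{r-1}(y_{r-1}-\theta)$. By~\eqref{eq:sandwich}, the
average of the right side over $\theta$ is at most
\[
 \frac5K\bigl(F(y_{r-1}+K)-F(y_{r-1}-K)\bigr)
 =\frac5K\int_{-\infty}^\infty\one[\,|y_{r-1}-t|\le K\,]\,dF(t).
\]
Multiply by $2^{d_r}$, sum over the first and long steps, and average over
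$y$. By~\eqref{eq:window}, the result is at most
\[
 10W\int_{-\infty}^\infty\Pr_y[y_k\ge t+K]\,dF(t)=10W\,\E_yF(y_k-K).
\]
Finally, $F(y_k-K)\le F(\log z_k)\le1-e^{-\Lambda(v,z)}$. Summing over $v$,
these steps contribute at most $10W\int_R(1-e^{-\Lambda})$.
By~\eqref{eq:gains}, this has expectation at most $40W\E|M|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:ub-proof}

Choose $\kappa\ge10C_1$. Assume $\mu:=\mu(G)>0$, fix a maximum matching,
and let $L^\star$ be its set of left endpoints. Call
$u\in L^\star\cap L_k$ \emph{slow} if $\tau_{k,u}\le2^{-K}\tau_{0,u}$, and
\emph{fast} otherwise.

\paragraph{Slow vertices.}
We have $\psi_{r,u}=\min\{\psi_{r-1,u},T_{r,u}\}$, and a slow vertex has
$\psi_{0,u}=2^K\psi_{k,u}$. For such a vertex, Lemma~\ref{lem:lag} gives
\[
 K=\sum_{r=1}^k\log^+\frac{\psi_{r-1,u}}{T_{r,u}}
 \le\sum_{r=1}^k\Bigl(\Xi_{r,u}+5w^2P_{r,u}
   +\frac{2\psi_{r-1,u}Y_{r,u}}s\Bigr).
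\]
Use Lemma~\ref{lem:charge}, $w^2=O(W)$, and $W/(kps)\le2n/m$
from~\eqref{eq:ps}. The expected number of slow vertices is at most
\[
 \frac{C_1k\mu}K+O\Bigl(\frac W{kps}\Bigr)\E|M|
 \le\frac\mu{10}+O\Bigl(\frac nm\Bigr)\E|M| .
\]

\paragraph{Fast vertices.}
Let $u$ be fast and let $v$ be its partner in the maximum matching. If
$z\ne0$ and $y_r\ge H+2K$, then $z_r\tau_{r,u}\ge2^H/(pn)\ge1/2$, so
$\Lambda_r(v,z)\ge p/4$. Since $p\ge\min\{1,q/(2n)\}$, it follows that
$1-e^{-\Lambda(v,z)}\ge B(y)/(16n)$. Hence
$\int_{\{v\}}(1-e^{-\Lambda})\ge m/(64n)$. The partners are distinct, so
by~\eqref{eq:gains} the expected number of fast vertices is at most
$256(n/m)\E|M|$.

\paragraph{The expected size.}
The two bounds give
\begin{equation}\label{eq:key}
 \E|L^\star\cap L_k|\le\frac\mu{10}+O\Bigl(\frac nm\Bigr)\E|M| .
\end{equation}
The left side is at least $\mu-\E|M|$, and $m\le n$. Therefore
$\E|M|=\Omega(\mu m/n)=\Omega(\mu V/n)$.

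\paragraph{Constant success probability.}
Let $q\ge n$ and $j:=\lceil\varepsilon\mu m/n\rceil$, where $\varepsilon>0$
is a small constant. Every left vertex is queried in round one, so the
output is nonempty. This settles the case $j=1$.

For $j\ge2$, modify the process as follows. Once $|M|=j$, retire all left
vertices, so that no later query is effective. Let $L_r$ consist of the
unmatched vertices that are not retired. The history still determines which
queries are effective, and all queries of round $r$ at vertices of $L_r$
are still effective. So the lemmas above and~\eqref{eq:key} hold for the
modified process, in which $|M|\le j$. If the original process never
reaches size $j$, then $|L^\star\cap L_k|\ge\mu-j$. This event thus has
probability at most
$1/10+O(nj/(m\mu))=1/10+O(\varepsilon)\le1/3$. \qed

\subsection{Existence of the Schedules}\label{sec:schedules}

Let $\cY$ be the finite set of schedules in which every long step has
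$y_{r-1}\le H$. The next lemma turns an obstruction to
Lemma~\ref{lem:schedules} into a profile. Its implicit constants may depend
on $\kappa$, but not on $C_0$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Suppose that $\gamma=(\gamma_0,\dots,\gamma_{H^\star})\ge0$ satisfies, for
all $y\in\cY$,
\begin{equation}\label{eq:dual}
 B(y)+\gamma[0,y_k]\le m+\frac1{KW}\sum_{r:\,d_r>w}
 2^{d_r}\gamma[y_{r-1},y_{r-1}+2K].
\end{equation}
Then $V=O(m)$.
\end{lemma}
\begin{proof}
Since $B(y)\le\bar n\one[y_k\ge H^\star]$, we can scale $\gamma$ as in
Lemma~\ref{lem:normal}. We may thus assume that $\gamma$ has mass at most
$\bar n\le mW$, at the price of doubling the right side
of~\eqref{eq:dual}. Let $\gamma^\circ$ be the restriction of $\gamma$ to
$[0,kw]$. The schedule $y_r=rw$ shows that $\gamma^\circ$ has mass at most
$2m$. Put $\rho:=\lceil k/10\rceil$, and for $0\le t\le H$ define
\[
 \pi_t:=\frac m{kw}\one[t\le5kw]
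 +\frac1k\sum_{t'}\gamma^\circ_{t'}2^{-|t-t'|/\rho}
 +\frac1k\sum_{t'}\gamma_{t'}4^{-|t-t'|/\rho}.
\]
The first two terms have total mass $O(m)$. Summing the geometric series in
the third gives, for every path $x$,
\begin{equation}\label{eq:smooth-reward}
 \rew_\pi(x)\le\bonus(x)
 +O\Bigl(m+\sum_{j\ge0}4^{-j}\gamma[0,x_k+j\rho]\Bigr).
\end{equation}
We show that this is $O(m+\cost_\pi(x)/W)$, which proves the lemma because
$Q=mW$.

\paragraph{Very long steps.}
The reward is always $O(mW)$, so we may assume $\cost_\pi(x)\le mW^2$. By
the first term of $\pi$, the steps that start in $[0,5kw]$ satisfy
$\sum(2^{\Delta_r}-1)\le kwW^2$. As
$(\Delta_r-4w)^+\le(2^{\Delta_r}-1)/W^4$, their total excess over $4w$ is
at most $k$. By induction $x_r\le4wr+k\le5kw$ for all $r$, and hence
\begin{equation}\label{eq:excess}
 \sum_{r=1}^k(\Delta_r-4w)^+\le k .
\end{equation}

\paragraph{Schedules that run ahead of $x$.}
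Let $i_0:=10(12\kappa+1)$, so that $i_0\rho\ge12K+k$. We may assume
$w\ge i_0$. For each integer $i\in[i_0,w]$, let $\tilde y$ be the schedule
with steps
\[
 \min\{\Delta_r,4w\}+i\,\one[r\le\rho].
\]
By~\eqref{eq:excess}, $x_r-k\le\tilde y_r\le x_r+i\rho$ for all $r$, and
$\tilde y_r\ge x_r-k+i\rho$ for $r\ge\rho$. Let $y$ follow $\tilde y$ up to
and including the first index $r_0$ with $\tilde y_{r_0}>H$, if there is
one, and take steps of length $w$ afterwards. Then $y\in\cY$.

We claim that $y_r\ge\min\{H^\star,\tilde y_r-10K\}$. This is clear while
$y$ follows $\tilde y$. For $r>r_0$, either $(r-r_0)w\ge2K$ and
$y_r\ge H^\star$, or $\tilde y_r-y_r\le5w(r-r_0)<10K$. Consequently,
\[
 y_r\ge\min\{H^\star,\ x_r+2K+(i-i_0)\rho\}\qquad(r\ge\rho).
\]
This gives $\gamma[0,y_k]\ge\gamma[0,x_k+(i-i_0)\rho]$. It also gives
$B(y)\ge\bonus(x)/2$, since the indices $r\ge1$ with $x_r=H$ form a suffix,
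and at least half of any suffix satisfies $r\ge\rho$.

\paragraph{The cost of these schedules.}
A long step of $y$ is a step of $\tilde y$. It has $\Delta_r\ge1$ because
$i\le w$, so $2^{\Delta_r}\le2(2^{\Delta_r}-1)$. Its interval
$[y_{r-1},y_{r-1}+2K]$ lies in
\[
 I_{r,i}:=[x_{r-1}-k,\ x_{r-1}+i\rho+2K].
\]
If $r\le\rho$, the interval also lies in $[0,kw]$, since
$y_{r-1}\le5w(\rho-1)\le kw/2$ and $2K\le kw/2$. The extra factor $2^i$ of
the first $\rho$ steps therefore multiplies only $\gamma^\circ$. The
doubled inequality~\eqref{eq:dual} yields
\[
 \tfrac12\bonus(x)+\gamma[0,x_k+(i-i_0)\rho]
 \le2m+\frac4{KW}\sum_{r=1}^k(2^{\Delta_r}-1)
 \bigl(\gamma(I_{r,i})+2^i\gamma^\circ(I_{r,i})\bigr).
\]
Multiply by $4^{-i}$ and sum over $i_0\le i\le w$. A point $t'\in I_{r,i}$
satisfies $i\ge|t'-x_{r-1}|/\rho-20\kappa$, so
\[
 \frac1k\sum_i\bigl(4^{-i}\gamma(I_{r,i})+2^{-i}\gamma^\circ(I_{r,i})\bigr)
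 =O(\pi_{x_{r-1}}).
\]
The right sides thus sum to $O(m+\cost_\pi(x)/W)$. Up to a constant, the
left sides account for the bonus and for the terms $j\le w-i_0$
of~\eqref{eq:smooth-reward}. The remaining terms total
$O(4^{-w}mW)=O(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedules}]
Maximise $\E B(y)$ over distributions on $\cY$, subject to
\begin{equation}\label{eq:primal}
 \frac1{KW}\,\E\sum_{r:\,d_r>w}2^{d_r}
 \one[y_{r-1}\le j\le y_{r-1}+2K]\le\Pr[y_k\ge j]
 \qquad(j=0,\dots,H^\star).
\end{equation}
This finite linear program is feasible, as the schedule $y_r=rw$ has no
long step. If its optimum were at most $m$, an optimal dual solution would
satisfy~\eqref{eq:dual}. Lemma~\ref{lem:smooth} would give $V=O(m)$,
contradicting $m\le V/C_0$ for large $C_0$.

Mix an optimal solution with the schedule $y_r=rw$ in equal proportions.
The mixture has $\E B(y)\ge m/2$. It satisfies~\eqref{eq:primal} for all
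integers $j$, since the left side vanishes outside $[0,H^\star]$. Taking
$j=\lceil t\rceil+K$ bounds the contribution of long steps
to~\eqref{eq:window} by $KW\Pr[y_k\ge t+K]$. A first step that is not long
contributes at most $W$, and only if $|t|\le K$. In that case
$\Pr[y_k\ge t+K]\ge1/2$, because $kw\ge2K$. As $K\ge2$, this
proves~\eqref{eq:window}.
\end{proof}

Theorems~\ref{thm:lb} and~\ref{thm:ub} together prove
Theorem~\ref{thm:main}.

\section{Explicit round--query tradeoffs}\label{sec:eval}

By Theorem~\ref{thm:main}, it remains to estimate $V$. The symbols $m$, $w$
and $W$ are defined afresh in this section. The \emph{ratio} of a path is
the quotient in Definition~\ref{def:V}.

\subsection{Constant approximation}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Put $\omega:=(\log n)/k\ge1$ and $J:=\min\{k,\omega\}$, so that
$kq_0=n2^\omega/J$.

Suppose $q\ge q_0$, and fix any profile, of mass $\Pi$. Let
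$d:=\lceil\omega\rceil+2$. For $\theta=1,\dots,\lceil J\rceil$, consider
the path with $x_r=\min\{H,rd-\theta\}$ for $r\ge1$. Since
$kd-\theta\ge\log n+k$, it has $x_r=H$ for at least $k/d$ indices. Its
bonus is therefore at least $\min\{n,Q/d\}\ge n/3$, where we used
$2^\omega\ge\omega(\omega+3)/3$.

The first steps of all these paths together cost at most $2^d\pi_0$. Their
other nonzero steps start at distinct positive points, because
$\lceil J\rceil<d$. So one of the paths has cost at most
$2^d\Pi/J\le8Q\Pi/n$. Its ratio is at least
$(n/3+\Pi)/(1+8\Pi/n)\ge n/8$. Hence $V\ge n/8$.

Conversely, suppose $\alpha^\star\le\alpha$. If $k^2\le\log n$, the lower
bound in~\eqref{eq:previous} gives $q=\Omega(q_0/\alpha^2)$. For
$k^2>\log n$, we use $Q\ge V=\Omega(n/\alpha)$ and the uniform profile of
mass $V/2$. Some path has ratio at least $V$. It must end at $H$, and its
reward is at most $2n$, so its cost is at most $2nQ/V$. By convexity its
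cost is at least $\frac{V}{2(H+1)}k(2^{H/k}-1)$. Thus
\[
 2^{H/k}\le1+\frac{4(H+1)nq}{V^2}=O\Bigl(\frac{\alpha^2q\log n}n\Bigr),
\]
where the term one is absorbed because
$q\log n\ge Q=\Omega(n/\alpha)$. On the other hand,
$2^H=\Omega(n/(\alpha k))$, so $2^{H/k}=\Omega(n^{1/k}/\alpha)$. This gives
$q=\Omega(q_0/\alpha^3)$.

For large $n$, the condition $q_0=O(n)$ is equivalent to
$n^{1/k}=O(\log n)$. This gives the last assertion.
\end{proof}

\subsection{The recurrence}

\begin{lemma}\label{lem:curve}
The recurrence~\eqref{eq:recurrence} determines a continuous
piecewise-linear function $X_k$ on $[0,1]$ with $X_k(0)=k$ and all slopes
in $[(k+1)/2,k]$. Every step of~\eqref{eq:recurrence} lies in $[1,2]$.
\end{lemma}
\begin{proof}
Suppose $X_k$ has been constructed on $[0,b_0]$, starting with $b_0=0$.
Then $h$ is known on $[0,X_k(b_0)]$, with slopes in $[0,2/(k+1)]$. Extend
it temporarily by the constant $b_0$, and run the recurrence for
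$b_0\le b\le\min\{1,b_0+1/k\}$. The steps lie in $[1,2]$, and away from
finitely many points the derivatives in $b$ satisfy
\[
 \xi'_r=1+(1-h'(\xi_{r-1}))\,\xi'_{r-1}.
\]
Hence $1\le\xi'_r\le r$ for $r\ge1$. In particular
$\xi_{k-1}(b)\le\xi_{k-1}(b_0)+1\le X_k(b_0)$, so the temporary extension
is never used. Define $X_k(b):=\xi_k(b)$.

For $r\le k/2$ we have $\xi_r\le k$ and so $h(\xi_r)=0$. Thus
$\xi'_r=r\ge(k+1)/2$ at $r=\lfloor k/2\rfloor+1$. The displayed recursion
preserves the inequality $\xi'_r\ge(k+1)/2$. This proves the slope bounds,
and $k$ extensions cover $[0,1]$.
\end{proof}

It follows that both partial derivatives of $\Phi_k$ lie in $[k/2,2k]$
wherever they exist. So~\eqref{eq:a} has a unique solution.

We have $X_k(b)=k(1+b)$ exactly when $(k-1)b\le1$, and $X_k(b)<k(1+b)$
otherwise. In particular $X_2(1)=4$. For $k=3$ we get $h(4)=1/3$ and
$X_3(1)=6-1/3$. For $k=4$ we get $X_4(b)=(17+13b)/4$ on $[1/3,7/9]$, hence
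$h(6)=7/13$ and $X_4(1)=8-7/13$.

For $w>0$, write $h_w(t):=wh(t/w)$. For $0\le b\le w$, the
\emph{$(w,b)$-sequence} is
\[
 \xi_0=0,\qquad\xi_r=\xi_{r-1}+w+b-h_w(\xi_{r-1}).
\]
Its steps lie in $[w,2w]$. It ends at $\xi_k=\Phi_k(w,b)$, and
$h_w(\xi_k)=b$.

\subsection{Proof of Theorem~\ref{thm:explicit}}

Put $m:=n/\alpha_0=2^{-a}\bar n$. Let $w:=a+\log S$ if $a>0$, and
$w:=(\log\bar n)/k$ if $a=0$. Put $W:=2^w$. In both cases
$a\le w\le\ell-1$ and $mW\le Q$, and $mW=Q$ when $a>0$.

\paragraph{The bound $V=\Omega(m/\min\{\ell,k\})$.}
Let $J:=\min\{\ell,k\}$. Suppose that all ratios of some profile $\pi$ are
at most $m':=m/(16J)$. Write $\tilde h:=h_{w+1}$. Since
\begin{equation}\label{eq:ahead}
 \Phi_k(w+1,a)\ge\log\bar n+k/2\ge H+k/2,
\end{equation}
we have $\tilde h\le a$ on $[0,H]$. Let
$\Gamma:=\max_{0\le t\le H}2^{-\tilde h(t)}\pi[0,t]$, the maximum being
over integers.

For $b\in[0,a]$, round the $(w+1,b)$-sequence to the path
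$x_r:=\min\{H,\lfloor\xi_r\rfloor\}$. Its steps satisfy
$\Delta_r\le2+w+b-\tilde h(x_{r-1})$, so
\[
 \cost_\pi(x)\le4W2^b\sum_{r:\,\Delta_r>0}
 2^{-\tilde h(x_{r-1})}\pi_{x_{r-1}}.
\]
Each term of the sum is at most $\Gamma$. The starting points are distinct,
so the terms with a given value of $\lfloor\tilde h(x_{r-1})\rfloor$ total
at most $2\Gamma$. There are at most $a+1\le\ell$ such values. Hence the
sum is at most $2J\Gamma$, and
\[
 \rew_\pi(x)\le m'\bigl(1+8J\Gamma2^b/m\bigr)\le2^b(m'+\Gamma/2).
\]
Take $b=\tilde h(t)$, where $t$ attains $\Gamma$. Then $x_k\ge t$, so
$\Gamma\le m'+\Gamma/2$ and $\Gamma\le2m'$. Next take $b=a$ to get
$\bonus(x)\le2^{a+1}m'=\bar n/(8J)$. But by~\eqref{eq:ahead}, this path has
$x_r=H$ for at least $\max\{1,k/(4(w+1))\}\ge k/(4J)$ indices. Its bonus is
thus at least $\bar n/(4J)$, a contradiction.

\medskip
For the upper bounds on $V$ we may assume $a>0$ and $W\ge16$, since
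otherwise $V\le\bar n\le16m$. Note that $h_w(\log\bar n)=a$ and
$\log\bar n-H\le1+\log k$.

\paragraph{The bound $V=O(\ell m)$.}
Take $\pi_t:=\frac mk2^{h_w(t)}$. Let $x$ be a path and $b:=h_w(x_k)$. Then
$\pi[0,x_k]\le\ell m2^b$. If $x_k=H$, the slope bound on $h_w$ gives
$b\ge a-2$. So $\bonus(x)\le4m2^b$ in all cases, and
$\rew_\pi(x)\le5\ell m2^b$. This suffices when $b=0$.

If $b>0$, the $(w,b)$-sequence ends at $\xi_k=x_k$. Put
$\epsilon_r:=\Delta_r+h_w(x_{r-1})-w-b$. By the slope bound,
\[
 x_r-\xi_r=\eta_r(x_{r-1}-\xi_{r-1})+\epsilon_r
 \qquad\text{for some }\eta_r\in[1-\tfrac2{k+1},1].
\]
Unrolling gives $\sum_r\beta_r\epsilon_r=0$, where
$\beta_r:=\prod_{j>r}\eta_j\in[e^{-2},1]$. By Jensen's inequality,
\[
 \sum_r2^{\epsilon_r}\ge\sum_r\beta_r2^{\epsilon_r}\ge\sum_r\beta_r\ge k/8 .
\]
Therefore $\cost_\pi(x)\ge mW2^b/8-m2^b\ge Q2^b/16$, and the ratio is
$O(\ell m)$.

\paragraph{The bound $V=O((k+1)^km)$.}
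Let $P$ be the smallest set of reals that contains $\log\bar n$ and is
closed under the following rule: if $t\in P$ and $h_w(t)>0$, then $P$
contains the points $\xi_0,\dots,\xi_{k-1}$ of the $(w,h_w(t))$-sequence.
These points are at most $t-w$. Since $\log\bar n\le2kw$ and $h_w$ vanishes
on $[0,kw]$, there are at most $k$ generations of new points. So
$|P|\le(k+1)^k$, and $0\in P$. Define a profile, and for a path $x$ a
number $\Gamma\ge1$, by
\[
 \pi_t:=m\max_{t'\in P,\ t'\ge t}2^{h_w(t')+t-t'},\qquad
 \Gamma:=\max_{t'\in P}2^{h_w(t')}\min\{1,2^{x_k-t'}\}.
\]
Then $\pi[0,x_k]\le2|P|m\Gamma$ and $\bonus(x)\le2km\Gamma$. This suffices
when $\Gamma=1$.

Otherwise a maximiser $t'$ has $b:=h_w(t')>0$, and the $(w,b)$-sequence
ends at $t'$. Let $r$ be the first index with $x_r>\xi_r$, or $r=k$ if
there is none. Then $x_{r-1}\le\xi_{r-1}\in P$, so
\[
 \pi_{x_{r-1}}2^{\Delta_r}\ge m2^{h_w(\xi_{r-1})+x_r-\xi_{r-1}}
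 =Q2^{b+x_r-\xi_r}\ge Q\Gamma .
\]
As $\pi_{x_{r-1}}\le m\Gamma\le Q\Gamma/2$, the cost is at least
$Q\Gamma/2$. The ratio is therefore $O((|P|+k)m)$, which completes the
proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $k$, Theorem~\ref{thm:explicit} gives
$\alpha^\star=\Theta_k(\alpha_0)$. We have
$\log\bar n=\min\{1,1+\delta\}\log n+O_k(1)$ and
$\log S=\delta^+\log n+O_k(1)$. By the derivative bounds on $\Phi_k$,
dropping the error terms changes $a$ by $O_k(1)$. The formulas follow
because $\Phi_k$ is homogeneous of degree one.
\end{proof}

\begin{remark}\label{rem:gap}
Theorem~\ref{thm:explicit} cannot hold with absolute constants on both
sides. Let $k\le\log n$, $q=\lceil q_0\rceil$ and
$J=\min\{k,(\log n)/k\}$. Then $S\le2n^{1/k}/J$, and
$\Phi_k(w,a)\le k(w+a)$ gives $\alpha_0\ge\sqrt{J/2}$. Yet
$\alpha^\star=O(1)$ by Theorem~\ref{thm:constant}.
\end{remark}

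\begin{thebibliography}{ANRW15}

\bibitem[ANRW15]{ANRW15}
N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein.
Welfare maximization with limited interaction.
In \emph{FOCS}, pages 1499--1512, 2015.

\bibitem[BO17]{BO17}
M.~Braverman and R.~Oshman.
A rounds vs.\ communication tradeoff for multi-party set disjointness.
In \emph{FOCS}, pages 144--155, 2017.

\bibitem[CKNY08]{CKNY08}
M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E.~Young.
Incremental medians via online bidding.
\emph{Algorithmica}, 50, 2008. arXiv:cs/0504103.

\bibitem[DNO19]{DNO19}
S.~Dobzinski, N.~Nisan, and S.~Oren.
Economic efficiency requires interaction.
\emph{Games and Economic Behavior}, 118:589--608, 2019.
Preliminary version in STOC 2014.

\bibitem[KVV90]{KVV90}
R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem[MMS26]{MMS26}
S.~Mehra, S.~Mukhopadhyay, and V.~Shah.
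Bipartite matching with few rounds of demand queries.
arXiv:2610.18777, 2026.

\bibitem[Nis21]{Nis21}
N.~Nisan.
The demand query model for bipartite matching.
In \emph{SODA}, 2021. arXiv:1906.04213.

\end{thebibliography}

\end{document}
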